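\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{key}{Key words}
\newtheorem*{ams}{A.M.S. Classification}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathbf E}
\newcommand{\FF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[A universal Poisson limit for bus bunching]{A universal Poisson limit for bus bunching and branching processes with emigration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many buses are sent along an infinite line whose stations receive Poisson flows of customers. Boarding takes time and overtaking is forbidden, so the buses merge into convoys. We prove that the departure times of the convoys from station $n$, multiplied by an explicit rate $q_n$, converge to a Poisson process. The rate decays geometrically and does not depend on the timetable, not even through a constant factor. Sending more buses, or adapting their departures to the positions of the previous ones, has asymptotically no effect on the waiting time. We also construct the scaling limit of the trajectories and of the sizes of the convoys.

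The headway of a bus is a branching process whose emigration is produced by the bus ahead. We show that such a process, conditioned to survive a large emigration, is nearly exponentially distributed. A multiscale argument then shows that every bus produces a large emigration.
\end{abstract}

\maketitle

\begin{key} Bus bunching, Queueing systems, Branching processes, Emigration, Coarsening, Poisson limit, Coupling. \end{key}
\begin{ams} 60K25, 60J80, 60K35, 60G55, 90B20. \end{ams}

\tableofcontents

\section{Introduction \& Main results}

A late bus finds more customers at the next station, needs longer to take them, and gets later still, until the bus behind catches up. This instability was described by Newell and Potts \cite{NP} in 1964. Bansaye and Camanes \cite{BC} studied it as a queueing model, related it to branching processes, and gave criteria for the almost sure coalescence of two buses. The present paper determines what the instability eventually does to a whole fleet: how often buses pass far down the line, with which statistics, and how many come at a time.

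\subsection{A fleet of buses on an infinite line}\label{sec:model}
The depot has label $0$ and the stations have labels $1,2,\ldots$ From time $0$ on, customers arrive at the stations according to independent Poisson processes of rate $\alpha>0$, and they wait for the next bus. They board one at a time, and their boarding times are independent copies of a random variable $B>0$. We assume that $\rho:=\alpha\E(B)<1$ and that there exists $q_0>0$ such that
\begin{equation}\tag{A}\label{as:A}
\alpha\,\E(Be^{q_0B})=1,\qquad \E(e^{qB})<\infty\ \text{ for some } q>q_0 .
\end{equation}
Such a $q_0$ exists at every load $\rho<1$ when $B$ is, for instance, bounded or gamma distributed. We write
\[
r=\frac1{1-\rho},\qquad m=r-1 .
\]

The journey between two stations takes a time $\tau>0$. A bus stays in a station until the queue is empty. If it finds the previous bus still there, it leaves with that bus, and the two remain together. A \emph{convoy} at station $n$ is a maximal group of buses leaving this station at the same time. Its first bus is its \emph{leader}.

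We set the clock of station $n$ back by $n\tau$, so that journeys appear instantaneous. Let $H_n^{(k)}$ be the time, read on this clock, at which bus $k\geq1$ leaves station $n$. Let $X_n(u,v]$ be the total boarding time of the customers arriving there during $(u,v]$. Bus $k$ leaves the depot at time $H_0^{(k)}=t_k$, and $H_n^{(0)}=-n\tau$ denotes the opening time of station $n$. Then $H_n^{(k)}=H_n^{(k-1)}$ if $H_{n-1}^{(k)}\leq H_n^{(k-1)}$, and otherwise
\begin{equation}\label{eq:rec}
H_n^{(k)}=\inf\Big\{u\geq H_{n-1}^{(k)} :\ u-H_{n-1}^{(k)}\geq X_n\big(H_n^{(k-1)},u\big]\Big\}.
\end{equation}

Let $\FF_k$ be the $\sigma$-field generated by the trajectories of the first $k$ buses, by the customers they carry, and possibly by an auxiliary randomness independent of all customers. Our only assumption on the timetable is that, for some constant $M$,
\begin{equation}\tag{B}\label{as:B}
t_1=0,\qquad 0\leq t_k-t_{k-1}\leq M,\qquad t_k\to\infty,\qquad t_k\text{ is $\FF_{k-1}$-measurable.}
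\end{equation}
This covers regular timetables, irregular ones, and dispatching rules which react to the positions of the buses already on the line. When $B=1$ and $M\leq\tau$, the first two buses form the system of \cite{BC} with the discipline $d_i=i$. Assumptions \eqref{as:A} and \eqref{as:B} are in force throughout.

\subsection{Main results}
The relevant time scale is obtained by iterating one function. Set
\begin{equation}\label{eq:kappa}
\kappa(q)=q-\alpha\big(\E(e^{qB})-1\big),\qquad q_n=\kappa(q_{n-1})\quad(n\geq1).
\end{equation}
The function $\kappa$ is concave, it is maximal at $q_0$, and $\kappa(q)=q/r+O(q^2)$ near $0$. Therefore
\begin{equation}\label{eq:q}
0<\frac{q_1}{q_0}\leq\frac{q_n}{q_{n-1}}\leq\frac1r,\qquad \theta:=\lim_{n\to\infty}r^nq_n\in(0,\infty).
\end{equation}
For $B=1$ the recursion reads $q_0=\log(1/\alpha)$ and $q_n=q_{n-1}-\alpha(e^{q_{n-1}}-1)$.

Let $D_{n,1}<D_{n,2}<\cdots$ be the departure times of the convoys from station $n$.

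\begin{theorem}\label{thm:poisson}
$(i)$ As $n\to\infty$, the sequence $\big(q_n(D_{n,j+1}-D_{n,j})\big)_{j\geq1}$ converges in finite-dimensional distributions to a sequence of independent exponential variables of mean $1$.

\noindent$(ii)$ Let $(u_n)$ be any deterministic sequence with $q_nu_n\to\infty$. The point process $\{q_n(D_{n,j}-u_n):j\geq1\}$ converges in law to a Poisson process of intensity $1$ on $\R$. Moreover, the expected time between $u_n$ and the next departure from station $n$ is equivalent to $1/q_n\sim\theta^{-1}(1-\rho)^{-n}$.
\end{theorem}

The condition $q_nu_n\to\infty$ only says that the first bus has long passed. There is no upper bound on $u_n$, so $(ii)$ also describes the long-run regime of a distant station. The timetable does not appear in the conclusion: multiplying the frequency of the buses by a thousand leaves the asymptotic waiting time unchanged.

The additional buses make the convoys longer. To describe this, we build a random structure by going back towards the depot. Let $\Pi_0$ be a Poisson process of intensity $1$ on $\R$, with points $\cdots<\xi_0\leq0<\xi_1<\cdots$. Suppose that $\Pi_i$ has been constructed. For $\xi\in\Pi_i$, with predecessor $\xi^-$ in $\Pi_i$, put
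\[
\varphi_i(\xi)=\xi-\rho\,(\xi-\xi^-).
\]
Then $\Pi_{i+1}$ consists of the points $\varphi_i(\xi)$, $\xi\in\Pi_i$, together with those points of an independent Poisson process of intensity $r^{i+1}$ which fall in $\bigcup_{\xi\in\Pi_i}(\varphi_i(\xi),\xi)$. For $\xi\in\Pi_0$, define a decreasing sequence by $\xi[0]=\xi$ and $\xi[i+1]=\varphi_i(\xi[i])$, and call its limit $\xi[\infty]$.

\begin{theorem}\label{thm:convoys}
Almost surely, the numbers $\xi_j[\infty]$ are finite and strictly increasing in $j$. Assume that $q_nu_n\to\infty$. Label the convoys at station $n$ by consecutive integers, giving label $1$ to the first one leaving after $u_n$, and let $k_{n,j}$ be the leader of convoy $j$. Then, jointly in law for any finite set of indices $j\in\Z$ and $i\geq0$,
\[
q_n\big(H^{(k_{n,j})}_{n-i}-u_n\big)\longrightarrow\xi_j[i],\qquad q_n\big(t_{k_{n,j}}-u_n\big)\longrightarrow\xi_j[\infty].
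\]
In particular, for the regular timetable $t_k=(k-1)\mu$, the number of buses in convoy $j$, multiplied by $\mu q_n$, converges in law to $\xi_{j+1}[\infty]-\xi_j[\infty]\in(0,\infty)$.
\end{theorem}

The limiting structure depends on the model only through the load $\rho$.

\subsection{Branching processes with emigration}\label{sec:introbp}
Let $X$ be a compound Poisson process with rate $\alpha$ and jumps distributed as $B$. We use the notation
\begin{gather*}
Z(t)=t-X(t),\qquad L(t)=\sup_{u\leq t}Z(u),\qquad V(t)=L(t)-Z(t),\\
T(g)=\inf\{t\geq0:L(t)\geq g\}.
\end{gather*}
Thus $\E(e^{-qZ(t)})=e^{-\kappa(q)t}$. The function $L$ is non-decreasing and $1$-Lipschitz, so that $T(g)-g$ is non-decreasing in $g$. For fixed $g$, the time $T(g)$ is a.s.\ the first passage time of $Z$ at level $g$. It has mean $rg$ and a finite variance proportional to $g$. When $Z$ carries an index, so do $L$, $V$ and $T$.

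Take independent copies $(Z_n)_{n\geq1}$ of $Z$, a number $x\in[0,M]$ and an arbitrary sequence $s=(s_n)_{n\geq1}$ of non-negative numbers. Define
\begin{equation}\label{eq:bp}
h_0=x,\qquad h_n=T_n\big((h_{n-1}-s_n)^+\big).
\end{equation}
This is a supercritical branching process with continuous states, from which a mass $s_n$ emigrates before the $n$-th reproduction. The headway of a bus follows \eqref{eq:bp}, with $s_n$ the time spent in station $n$ by the bus ahead. Extinction means coalescence, and the leaders are the survivors. We measure the emigration after generation $J$, together with a final level $y\geq0$, by
\[
\Theta_{J,n}(y)=q_ny+\sum_{j=J+1}^nq_{j-1}s_j .
\]
Theorem~\ref{thm:bp} below states in particular that, when $J$ and then $\Theta_{J,n}(y)$ are large,
\[
\P\big(h_n>y+z/q_n\ \big|\ h_n>y\big)\ \text{ is close to }\ e^{-z},\ \text{ uniformly in $x$ and $s$.}
\]

\subsection{Connection with earlier work and discussion}
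In transportation science, the model of \cite{NP} has been studied by numerical recursions for the laws of the departure times \cite{PS}, by worst-case bounds \cite{Yuhas}, and above all with a view to control \cite{Daganzo,BE,Zhen}. In physics, related models have been investigated by simulation, mean-field approximation and linear stability analysis \cite{OEC,Nagatani}. Rigorous asymptotic results on an infinite line are due to Kurkova \cite{Kurkova} for one server, and to Bansaye and Camanes \cite{BC} for one and two buses. The latter paper is the closest to this one, and we take from it the description of a bus by a branching process indexed by the stations; see \cite{Resing} for the analogous idea in polling. To the best of our knowledge, neither the rate of the convoys of a large fleet nor their limit law was known.

Poisson limits are classical for cars which overtake freely \cite{Breiman} and for the output of a long series of exponential queues \cite{MP}. In these systems the intensity is conserved. Here buses merge, the dynamics is asymptotically deterministic on the scale $1/q_n$, and the intensity has to be found. Our model is rather a coarsening system with local interactions. For such systems there are general methods for bounding the rate of coarsening from above \cite{KO}, whereas matching lower bounds and convergence to a self-similar state are recognized as difficult; see \cite{HNV}. For a different one-dimensional dynamics, Lazar and Pemantle \cite{LP} showed that the Poisson process is invariant up to scaling, used a random time-reversed evolution, and conjectured that the Poisson state is attracting. Lemma~\ref{lem:fluid} and the chain $(\Pi_i)$ are in the same spirit. The main work of this paper is to prove attraction for the bus line. Invariance alone says nothing about $\theta$, since it holds for every intensity.

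The proof has two parts. The first is the uniform analysis of \eqref{eq:bp}. It combines the inverse flow of a branching process (Siegmund duality, see \cite{Siegmund,FMM}), an exponential change of measure, and Ornstein's coupling \cite{Lindvall}. The constant $\theta$ originates in the first station, as $q_1$ is the decay rate of the tail of its busy period. The second part deals with a selection effect. Only a fraction of order $r^{-n}$ of the buses are leaders at station $n$, and a bus is more likely to be one if its predecessor was unusually fast. It is therefore not enough to know that a typical bus produces a large emigration. We prove that \emph{all} the buses in a time window of order $1/q_n$ do so (Proposition~\ref{prop:slow}).

We do not treat the impatient customers of \cite{BC}, arrival rates which vary along the line, or heavy-tailed boarding times.

\subsection{Organization of the paper}
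Section~\ref{sec:bp} concerns the process \eqref{eq:bp} and does not involve buses. Section~\ref{sec:link} transfers its estimates to the line. Section~\ref{sec:fleet} contains the multiscale argument and the proofs of Theorems~\ref{thm:poisson} and~\ref{thm:convoys}. A classical estimate on busy periods is derived in the Appendix, in the form that we need.

\section{Branching process with arbitrary emigration}\label{sec:bp}

The letters $c,C$ denote positive constants which depend only on $\alpha$, $M$ and the law of $B$, and which may change from line to line. We write $a\asymp b$ when $cb\leq a\leq Cb$. By \eqref{eq:q}, $q_n\asymp r^{-n}$. For the process \eqref{eq:bp} and $y\geq0$, let $F_n(y)=\P(h_n>y)$.

\begin{theorem}\label{thm:bp}
The following statements hold with constants which do not depend on $n\geq1$, on $x\in[0,M]$ or on $s$.

\noindent$(i)$ For all $y,z\geq0$, we have $F_n(y+z/q_n)\leq Ce^{-z}F_n(y)$.

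\noindent$(ii)$ For every $\eta>0$ there is $\eps>0$ such that, if $1/\eps\leq w\leq\eps/q_n$ and $y\geq w$, then
\[
\frac1w\int_{y-w}^yF_n(u)\,du\leq(1+\eta)F_n(y).
\]
$(iii)$ For every $\eta>0$ and $z>0$ there are $J\geq1$ and $K$ such that, if $n>J$ and $\Theta_{J,n}(y)\geq K$, then
\[
\big|F_n(y+z/q_n)-e^{-z}F_n(y)\big|\leq\eta F_n(y).
\]
\end{theorem}

We first treat the contribution of the event that some reproduction occurs in generation $1$. The theorem is deduced in Section~\ref{sec:first}.

\subsection{Dual process and change of measure}
Assume that $g:=x-s_1>0$, and put $f_n(y)=\P(h_1>g,\ h_n>y)$. Since $h_n>y$ if and only if $h_{n-1}>s_n+L_n(y)$, we have
\begin{equation}\label{eq:dual}
f_n(y)=\E f_{n-1}\big(s_n+L_n(y)\big)\qquad(n\geq2).
\end{equation}
This leads to the \emph{dual process} started from $y$ in generation $n$,
\[
Y_n=y,\qquad Y_{j-1}=s_j+L_j(Y_j)\quad(j=n,\ldots,2).
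\]
Let $Y'$ be the dual process started from $y'\geq y$ and driven by the same $Z_j$. The difference $\Delta_j=Y'_j-Y_j$ satisfies
\begin{equation}\label{eq:delta}
\Delta_{j-1}=\big(\widetilde L_j(\Delta_j)-V_j(Y_j)\big)^+\leq\Delta_j,
\end{equation}
where $\widetilde L_j$ is the running supremum of $Z_j(Y_j+\cdot)-Z_j(Y_j)$.

Under a new probability $\Q$, let the processes $Z_j$, $j\geq2$, be independent, $t-Z_j(t)$ being compound Poisson with L\'evy measure $\alpha e^{q_{j-1}b}\,\P(B\in db)$. On the paths of $Z_j$ up to time $t$ we have $d\P/d\Q=\exp(q_{j-1}Z_j(t)-q_jt)$. Moreover,
\begin{equation}\label{eq:tilt}
\E_\Q Z_j(t)=\kappa'(q_{j-1})\,t,\qquad \E_\Q\,e^{-\lambda Z_j(t)}=e^{-t(\kappa(q_{j-1}+\lambda)-q_j)}
\end{equation}
for $0\leq\lambda\leq q_0-q_{j-1}$. Finally, set $G_n(y)=g^{-1}e^{\Theta_{1,n}(y)}f_n(y)$.

\begin{lemma}\label{lem:dual}
Let $1\leq J\leq n$ and $y'\geq y\geq0$, and write $\Theta=\Theta_{J,n}(y)$.

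\noindent$(i)$ $G_n(y)=\E_\Q\big[\exp\big(-\sum_{j=J+1}^nq_{j-1}V_j(Y_j)\big)\,G_J(Y_J)\big]$.

\noindent$(ii)$ $\Q(V_j(u)>v)\leq e^{-cv}$ for all $j\geq2$ and $u,v\geq0$.

\noindent$(iii)$ $q_J\E_\Q Y_J\leq\Theta+Cq_J$ and $q_J\E_\Q\Delta_J\leq q_n(y'-y)+Cq_J$.

\noindent$(iv)$ $\Q(q_JY_J\leq c\Theta)\leq e^{-c\Theta}$ and $\Q(Y_J\leq1)\leq Ce^{-c\Theta/q_J}$.
\end{lemma}

\begin{proof}
$(i)$ Change the measure in \eqref{eq:dual} and write $Z_j=L_j-V_j$. This gives
\[
G_j(u)=\E_\Q\big[e^{-q_{j-1}V_j(u)}\,G_{j-1}(s_j+L_j(u))\big],
\]
which we iterate.

$(ii)$ By time reversal, $V_j(u)$ has the law of $\sup_{t\leq u}(-Z_j(t))$. Since $\kappa$ increases on $[0,q_0]$, formula \eqref{eq:tilt} shows that $e^{-(q_0-q_1)Z_j(t)}$ is a $\Q$-supermartingale. The maximal inequality gives the bound.

$(iii)$ By concavity, $q_{j-1}\kappa'(q_{j-1})\leq q_j$. Together with $L_j=Z_j+V_j$ and $(ii)$, this yields
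\[
q_{j-1}\E_\Q Y_{j-1}\leq q_{j-1}s_j+q_j\E_\Q Y_j+Cq_{j-1},
\]
and we sum over $j$. By \eqref{eq:delta}, the same inequality holds for $\Delta$, without the term in $s_j$.

$(iv)$ Fix an integer $a\in[1,J]$ and put $\lambda_j=q_{j-a}-q_j$ for $j\geq J$. From $L_j\geq Z_j$ and \eqref{eq:tilt} we get, for $j>J$,
\[
\E_\Q\big(e^{-\lambda_{j-1}Y_{j-1}}\mid Y_j\big)\leq e^{-\lambda_{j-1}s_j-\lambda_jY_j}.
\]
As $\rho q_{j-a}\leq\lambda_j\leq q_{j-a}$, we have $\lambda_j\asymp r^aq_j$. Iterating, we obtain $\E_\Q\exp(-Cr^aq_JY_J)\leq\exp(-cr^a\Theta)$. The two bounds follow from Markov's inequality, with $a=1$ and $a=J$ respectively.
\end{proof}

\begin{lemma}\label{lem:size}
We have $G_n(y)\asymp(1+\Theta_{1,n}(y))^{-3/2}$. Moreover, $\E_\Q[G_J(Y_J)^2]\leq CG_n(y)^2$ for $1\leq J\leq n$.
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_{1,n}(y)$. By Lemma~\ref{lem:busy}, $G_1(u)\asymp(1+u)^{-3/2}$. Jensen's inequality and Lemma~\ref{lem:dual} $(i)$--$(iii)$ give
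\[
\log G_n(y)\geq-C-\sum_{j=2}^nq_{j-1}\E_\Q V_j(Y_j)-\tfrac32\log(1+\E_\Q Y_1)\geq-C-\tfrac32\log(1+\Theta).
\]
In the other direction, Lemma~\ref{lem:dual} $(iv)$ gives $\E_\Q[G_1(Y_1)^2]\leq C(1+\Theta)^{-3}$. By Lemma~\ref{lem:dual} $(i)$, $G_J(Y_J)\leq\E_\Q(G_1(Y_1)\mid Y_J)$ for every $J$, including $J=n$. Both claims follow.
\end{proof}

With $\psi(t)=e^{-t}(1+t)^{-3/2}$, we have thus obtained, for $y,z\geq0$,
\begin{equation}\label{eq:twosided}
f_n(y)\asymp g\,\psi\big(\Theta_{1,n}(y)\big),\qquad ce^{-3z}\leq\frac{f_n(y+z/q_n)}{f_n(y)}\leq Ce^{-z}.
\end{equation}

\subsection{Two couplings}
We now need ratios close to $1$, and not merely bounded. The next lemma reduces this to a coupling problem.

\begin{lemma}\label{lem:compare}
Let $1\leq J\leq n$ and $y,y',d\geq0$. Suppose that the dual processes $Y$ and $Y'$ started from $y$ and $y'$, each with its law under $\Q$, can be coupled so that $Y_J\leq Y'_J\leq Y_J+d$ with probability at least $1-p$. Then
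\[
(1-C\sqrt p)\,G_n(y')\leq e^{q_Jd}(1+Cq_J)\,G_n(y).
\]
\end{lemma}

\begin{proof}
Since $f_J$ is non-increasing, $G_J(Y'_J)\leq e^{q_Jd}G_J(Y_J)$ when the coupling succeeds. When it fails, we use the Cauchy--Schwarz inequality and Lemma~\ref{lem:size}. This gives
\[
G_n(y')\leq\E_\Q G_J(Y'_J)\leq e^{q_Jd}\,\E_\Q G_J(Y_J)+C\sqrt p\,G_n(y').
\]
The sum $S=\sum_{j=J+1}^nq_{j-1}V_j(Y_j)$ has $L^2$ norm at most $Cq_J$, by Lemma~\ref{lem:dual} $(ii)$. Hence $\E_\Q G_J(Y_J)-G_n(y)\leq\E_\Q[S\,G_J(Y_J)]\leq Cq_JG_n(y)$.
\end{proof}

\begin{lemma}\label{lem:large}
Statement $(iii)$ of Theorem~\ref{thm:bp} holds with $f_n$ in place of $F_n$.
\end{lemma}

\begin{proof}
Let $y'=y+z/q_n$. We have to show that $G_n(y')/G_n(y)$ is close to $1$. Fix $b$ with $\P(B\leq b)>0$. Given $p>0$, choose $v$ such that $\Q(V_j(u)>v)\leq p/4$ for all $j$ and $u$. Let $J\geq2$ be fixed for the moment.

Drive $Y$ and $Y'$ by the same processes down to generation $J$. By Lemma~\ref{lem:dual}, $\E_\Q\Delta_J\leq z/q_J+C$, whereas $Y_J\to\infty$ in probability as $K\to\infty$, uniformly in the other parameters.

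For the next step we use two copies $Z,Z'$ of $Z_J$, coupled as follows. Let $I$ be a closed interval of length $b$. Run $Z'$ alone during a time $\Delta_J$, and then consider
\[
R(t)=Z'(\Delta_J+t)-Z(t).
\]
Until $R$ enters $I$, the two processes share their jumps of size larger than $b$, and their other jumps are independent. Afterwards they share all their jumps. Before entering $I$, the process $R$ is a non-degenerate symmetric compound Poisson process with jumps bounded by $b$. It oscillates and cannot jump over $I$. Since $R(0)$ is tight, so is the entrance time. For $K$ large, we therefore have $Z'(Y'_J)-Z(Y_J)=R(Y_J)\in I$ with probability at least $1-p/2$. Now
\[
Y'_{J-1}-Y_{J-1}=Z'(Y'_J)-Z(Y_J)+V'(Y'_J)-V(Y_J).
\]
With probability at least $1-p$, this difference lies in $[0,2v+b]$ if we take $I=[v,v+b]$, and in $[-2v-b,0]$ if we take $I=[-v-b,-v]$. So Lemma~\ref{lem:compare} applies in both directions, in generation $J-1$, with $d=2v+b$. As $d$ does not depend on $J$, it suffices to choose $p$ small, then $J$ large, and then $K$ large.
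\end{proof}

\begin{lemma}\label{lem:small}
For every $\eta>0$ there is $\eps>0$, independent of $n$, $x$ and $s$, such that $f_n(u)\leq(1+\eta)f_n(u+w)$ whenever $1/\eps\leq w\leq\eps/q_n$ and $u\geq\eta w$.
\end{lemma}

\begin{proof}
Start $Y$ from $u$ and $Y'$ from $u+w$, with the same driving processes. We have $f_n(u)/f_n(u+w)\leq e^\eps G_n(u)/G_n(u+w)$. By Lemma~\ref{lem:compare} with $d=0$, it is enough to prove that, for each fixed $J$, $\Q(\Delta_J>0)\to0$ uniformly as $\eps\to0$.

Fix $R\geq1$ and let $N$ be the first index with $q_N\leq q_nw/R$. For $\eps\leq1/R$ we have $N\leq n$. Also $N\to\infty$ as $\eps\to0$, and then $q_N\geq cq_nw/R$ by \eqref{eq:q}. By Lemma~\ref{lem:dual} $(iii)$ and $(iv)$, the event
\[
E=\{Y_N>1,\ \Delta_N\leq R^2\}
\]
has probability at least $1-C/R-Ce^{-c\eta R}$. On $E$, we have $\Delta_j\leq R^2$ for all $j\leq N$.

Choose $b\in(0,1]$ with $\P(B\geq2b)>0$, and call a jump \emph{large} if its size is at least $2b$. If $Z_j$ has a large jump during $((Y_j-b)^+,Y_j]$, then $V_j(Y_j)\geq b$. If it has one in each of the $\lceil R^2/b\rceil$ consecutive intervals of length $b$ following $Y_j$, then $\widetilde L_j(R^2)\leq b$. By \eqref{eq:delta}, these two events together force $\Delta_{j-1}=0$. The rate of large jumps is bounded below uniformly in $j$. Hence there is $c_R>0$ such that, on $E$ and for $J<j\leq N$,
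\[
\Q(\Delta_{j-1}=0\mid Z_n,\ldots,Z_{j+1})\geq c_R\,(Y_j\wedge1).
\]
It follows that $\ind_{E\cap\{\Delta_j>0\}}\exp\big(c_R\sum_{i=j+1}^N(Y_i\wedge1)\big)$ is a supermartingale as $j$ decreases from $N$ to $J$. Thus, for every $S$,
\begin{equation}\label{eq:coal}
\Q\Big(E,\ \Delta_J>0,\ \sum_{j=J+1}^N(Y_j\wedge1)\geq S\Big)\leq e^{-c_RS}.
\end{equation}

It remains to see that the sum is large. If $e_j$ is the first jump time of $Z_j$, then $Y_{j-1}\geq Y_j\wedge e_j$. So $Y_j\wedge1\geq\min(1,e_N,\ldots,e_{j+1})$ on $E$. The $e_j$ are independent exponential variables with bounded rates, so they dominate an i.i.d.\ exponential sequence. The successive minima of such a sequence have an infinite sum a.s. Indeed, there are infinitely many records, the conditional probability of a new record is at most a constant times the current minimum, and the conditional Borel--Cantelli lemma applies. Hence the probability that $E$ occurs while the sum in \eqref{eq:coal} is less than $S$ tends to $0$ as $N\to\infty$. We let $\eps\to0$, then $S\to\infty$, and then $R\to\infty$.
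\end{proof}

\subsection{Proof of Theorem~\ref{thm:bp}}\label{sec:first}
We decompose according to the first generation in which some reproduction occurs. Let $x_i=(x-s_1-\cdots-s_i)^+$, so that $h_i\geq x_i$. We may assume $x_1>0$, since otherwise $F_n=0$. Let $E_i$ be the event that $h_j=x_j$ for $j<i$ and $h_i>x_i$. Write
\[
F_n=F^1+\cdots+F^n+F^*,\qquad F^i(y)=\P(E_i,\ h_n>y).
\]
The remainder $F^*(y)$ is equal to $\ind_{y<x_n}$ times a constant at most $1$. The function $F^i$ vanishes if $x_i=0$. Otherwise it is $e^{-\alpha(x_1+\cdots+x_{i-1})}$ times the function $f_{n-i+1}$ associated with $g=x_i$ and with the shifted emigration $(s_{j+i-1})_{j\geq2}$. So the previous results apply to $F^i$, with $q_{n-i+1}$ in place of $q_n$. We also have
\begin{equation}\label{eq:mono}
F^1\geq F^2\geq\cdots\geq F^n .
\end{equation}
To see this, assume $x_{i+1}>0$, and note first that $\P(E_{i+1})\leq\P(E_i)$. Given $E_i$, the variable $h_i$ dominates $x_i+B$, so $h_{i+1}$ dominates $T(x_{i+1}+B)$, with $B$ and $T$ independent. Given $E_{i+1}$, the variable $h_{i+1}$ has the law of $e+T(x_{i+1}-e+B)$, where $e<x_{i+1}$ is the first jump time of $Z_{i+1}$. This is at most $T(x_{i+1}+B)$. As \eqref{eq:bp} is monotone, \eqref{eq:mono} follows.

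\begin{proof}[Proof of $(i)$]
The bound holds for each $F^i$ by \eqref{eq:twosided}, because $q_{n-i+1}\geq q_n$. It holds for $F^*$ because $F^*$ is non-increasing and $F^*(y+z/q_n)=0$ when $z\geq q_0M$.
\end{proof}

\begin{proof}[Proof of $(ii)$]
Let $\eta<1$, let $\eps_1\leq1$ be given by Lemma~\ref{lem:small}, and let $\eps\leq\eps_1$. A bar denotes the average of a function over $[y-w,y]$. Put $z_i=q_{n-i+1}w$, so that $z_1\leq\eps$ and $rz_i\leq z_{i+1}\leq Cz_i$. We split the indices into three groups.

Suppose $z_i\leq\eps_1$, and let $u\in[y-w,y]$. If $u\geq\eta w$, Lemma~\ref{lem:small} gives $F^i(u)\leq(1+\eta)F^i(y)$. In any case \eqref{eq:twosided} gives $F^i(u)\leq CF^i(y)$. Hence $\overline{F^i}\leq(1+C\eta)F^i(y)$. Since $z_1\leq\eps$ and $q_n\leq\eps^2$, the number $I$ of indices in this group tends to infinity as $\eps\to0$.

Suppose $\eps_1<z_i\leq1/\eta$. By \eqref{eq:twosided} and \eqref{eq:mono},
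\[
\overline{F^i}\leq Ce^{3/\eta}F^i(y)\leq Ce^{3/\eta}F_n(y)/I .
\]
The number of such indices is bounded in terms of $\eta$ alone. For $\eps$ small, their total contribution is at most $\eta F_n(y)$.

Suppose $z_i>1/\eta$. Integrating the upper bound in \eqref{eq:twosided}, then using \eqref{eq:mono} and $z_1\leq1$, we get
\[
\overline{F^i}\leq\frac C{z_i}F^i(y-w)\leq\frac C{z_i}F^1(y-w)\leq\frac C{z_i}F^1(y).
\]
These terms add up to at most $C\eta F_n(y)$.

Finally, $\overline{F^*}=0$ unless $y-w<x_n$. In that case $F^1(y-w)=\P(E_1)\geq cx_1$, so $\overline{F^*}\leq x_n/w\leq C\eps F^1(y)$. Altogether $\overline{F_n}\leq(1+C\eta)F_n(y)$ for $\eps$ small, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of $(iii)$]
By Lemma~\ref{lem:large}, and since $F_n-F^1$ is non-increasing, it is enough to show that $(F_n(y)-F^1(y))/F^1(y)\to0$ as $\Theta:=\Theta_{1,n}(y)\to\infty$. For $\Theta>q_0M$ we have $F^*(y)=0$. If $x_i>0$, then $s_1+\cdots+s_i\leq M$, and \eqref{eq:q} gives
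\[
q_{n-i+1}y+\sum_{j=i+1}^nq_{j-i}s_j\geq r^{i-1}(\Theta-q_0M).
\]
By \eqref{eq:twosided}, $\sum_{i\geq2}F^i(y)\leq Cx_1\sum_{i\geq2}\exp\big(-r^{i-1}(\Theta-q_0M)\big)$. This is negligible with respect to $F^1(y)\asymp x_1\psi(\Theta)$.
\end{proof}

\section{From the headways of the buses to branching processes}\label{sec:link}

The headway of bus $k$ at station $n$, its sojourn time, and the gap it finds on arrival are respectively
\[
h_n^{(k)}=H_n^{(k)}-H_n^{(k-1)},\quad s_n^{(k)}=H_n^{(k)}-H_{n-1}^{(k)},\quad g_n^{(k)}=\big(H_{n-1}^{(k)}-H_n^{(k-1)}\big)^+ .
\]
Let $Z_{n,k}(t)=t-X_n\big(H_n^{(k-1)},H_n^{(k-1)}+t\big]$. Then \eqref{eq:rec} reads $h_n^{(k)}=T_{n,k}(g_n^{(k)})$. When $g_n^{(k)}>0$, we also have $s_n^{(k)}=T_{n,k}(g_n^{(k)})-g_n^{(k)}$.

\begin{proposition}\label{prop:link}
Given $\FF_{k-1}$, the processes $(Z_{n,k})_{n\geq1}$ are independent copies of $Z$. Consequently, for $k\geq2$ and given $\FF_{k-1}$, the sequence $(h_n^{(k)})_{n\geq0}$ is the process \eqref{eq:bp} with $x=t_k-t_{k-1}$ and $s_n=s_n^{(k-1)}$.
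\end{proposition}

\begin{proof}
The first claim is clear for $k=1$; assume it for $k$. The $\sigma$-field $\FF_k$ is generated by $\FF_{k-1}$ and by the processes $Z_{n,k}$ stopped at $h_n^{(k)}$. Fix $n$, and condition on $\FF_{k-1}$ and on $(Z_{j,k})_{j\neq n}$. Then $h_n^{(k)}$ is a finite stopping time of $Z_{n,k}$. By the strong Markov property, $Z_{n,k+1}$ is a copy of $Z$, independent of the conditioning variables and of the stopped path. These determine $\FF_k$ and $(Z_{j,k+1})_{j\neq n}$, which proves the claim for $k+1$. The second claim follows from $g_n^{(k)}=(h_{n-1}^{(k)}-s_n^{(k-1)})^+$.
\end{proof}

We say that a random bus $k'$ is \emph{selected before station $n$} if, for every $k$, the event $\{k'=k\}$ is determined by $\FF_{k-1}$ and $(Z_{j,k})_{j<n}$. By Proposition~\ref{prop:link}, $Z_{n,k'}$ is then a copy of $Z$, independent of $g_n^{(k')}$.

The first bus has immigration instead of emigration. For $B=1$, the convergence in the next lemma is contained in \cite{BC}.

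\begin{lemma}\label{lem:firstbus}
The sequence $q_nH_n^{(1)}$ is bounded in $L^2$ and converges a.s.\ to a positive limit $W$. Hence $q_ns_n^{(1)}\to\rho W$ a.s.
\end{lemma}

\begin{proof}
The sequence $h_n=H_n^{(1)}+n\tau$ satisfies $h_0=0$ and $h_n=T_{n,1}(h_{n-1}+\tau)$. So $r^{-n}h_n-\tau\sum_{j=0}^{n-1}r^{-j}$ is a martingale whose increments have variance $O(r^{-n})$, and $r^{-n}h_n$ converges a.s.\ and in $L^2$ to some $W'$. Given $h_n$, the variable $r^nW'$ has mean at least $h_n$ and variance $O(h_n+1)$. Since $h_n\geq n\tau$, Chebyshev's inequality gives $\P(W'=0)=O(1/n)$ for all $n$. Take $W=\theta W'$.
\end{proof}

For $u\in\R$, let $\nu_n(u)=\min\{k\geq1:H_n^{(k)}>u\}$, which is finite by \eqref{as:B}. Let $D_n(u)=H_n^{(\nu_n(u))}$ be the first departure time from station $n$ after $u$.

Consider a stopping time $\sigma\geq1$ of $(\FF_k)$ and an $\FF_\sigma$-measurable time $U$. Denote by $F_n^{(k)}$ the conditional tail function of $h_n^{(k)}$ given $\FF_{k-1}$, and put $y_k=U-H_n^{(k-1)}$. The event $\{\sigma<k\leq\nu_n(U)\}=\{\sigma<k,\ y_k\geq0\}$ belongs to $\FF_{k-1}$. On this event, for $v\geq0$,
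\begin{equation}\label{eq:next}
\P\big(\nu_n(U)=k,\ D_n(U)>U+v\ \big|\ \FF_{k-1}\big)=F_n^{(k)}(y_k+v).
\end{equation}
For $v=0$, the left-hand side is $\P(\nu_n(U)=k\mid\FF_{k-1})$.

\begin{lemma}\label{lem:fleet}
The following bounds hold on the event $\{\sigma<\infty,\ H_n^{(\sigma)}\leq U\}$.

\noindent$(i)$ For $z\geq0$, $\ \P\big(D_n(U)>U+z/q_n\mid\FF_\sigma\big)\leq Ce^{-z}$.

\noindent$(ii)$ For $z\geq0$, $\ \P\big(\exists k:\ t_k\leq U,\ H_n^{(k)}>U+z/q_n\mid\FF_\sigma\big)\leq Ce^{-cz}$.

\noindent$(iii)$ For every $\eta>0$ there is $\eps>0$, independent of $n$, $\sigma$ and $U$, such that for $1/\eps\leq w\leq\eps/q_n$,
\[
\P\big(\exists k:\ H_n^{(k)}\in[U+w,U+2w]\ \big|\ \FF_\sigma\big)\leq\eta .
\]
\end{lemma}

\begin{proof}
$(i)$ Apply Theorem~\ref{thm:bp} $(i)$ in \eqref{eq:next} and sum over $k$.

$(ii)$ Set $U_0=U$ and $U_j=U_{j-1}+(z+n-j)/q_j$ for $1\leq j\leq n$. Then $U_n\leq U+C(z+1)/q_n$. By $(i)$, outside an event of conditional probability at most $Ce^{-z}$, we have $D_j(U_{j-1})\leq U_j$ for all $j\leq n$. A bus which reaches station $j$ by time $U_{j-1}$ has left it by time $D_j(U_{j-1})$. By induction on $j$, every bus with $t_k\leq U$ then satisfies $H_n^{(k)}\leq U_n$. This gives the claim, after a change of constants.

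$(iii)$ Let $\nu=\nu_n(U+2w)$. For $\sigma<k<\nu$, let $l_k$ be the length of $[H_n^{(k-1)},H_n^{(k)})\cap[U,U+w]$, and let $l_k=0$ for other $k$. If some departure falls in $[U+w,U+2w]$, then $\sum_kl_k=w$. On $\{\sigma<k\leq\nu\}$, put $y=U+2w-H_n^{(k-1)}$. Then
\[
\E(l_k\mid\FF_{k-1})=\int_{(y-2w)^+}^{(y-w)^+}\big(F_n^{(k)}(u)-F_n^{(k)}(y)\big)\,du .
\]
This is zero if $y\leq w$. Otherwise we apply Theorem~\ref{thm:bp} $(ii)$ with $\eta/2$ and with the length $\min(y,2w)\in[w,2w]$. For $\eps$ small enough, we obtain
\[
\E(l_k\mid\FF_{k-1})\leq\eta wF_n^{(k)}(y)=\eta w\,\P(\nu=k\mid\FF_{k-1}).
\]
Summing over $k$ gives $\E(\sum_kl_k\mid\FF_\sigma)\leq\eta w$, and the claim follows.
\end{proof}

\section{Convoys far down the line}\label{sec:fleet}

\subsection{No bus is fast}
To use Theorem~\ref{thm:bp} $(iii)$, we must exclude buses which lose little time at the last stations. We show that such a bus forces, at many stations, a departure in a short prescribed window. These departures are made by different buses, so that their costs multiply. The total cost then beats the number of possible locations.

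\begin{proposition}\label{prop:slow}
For all $A,K>0$,
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\,\sup_{u\in\R}\,\P\Big(\exists k\geq1:\ |H_n^{(k)}-u|\leq\frac A{q_n},\ \sum_{j=n-\ell+1}^nq_{j-1}s_j^{(k)}\leq K\Big)=0 .
\]
\end{proposition}

\begin{proof}
The probability is non-increasing in $\ell$. Fix $\eta>0$. Put $b=2+3/m$, choose an integer $p\geq1$ with $r^p\geq2b$, and set $\delta=r^{-2p}/8$. Let $w_i=\eps/q_i$, where $\eps>0$ is so small that the following two properties hold:
\begin{itemize}
\item for all large $i$, Lemma~\ref{lem:fleet} $(iii)$ applies at station $i$ with $w=bw_i$ and with the bound $\delta$;
\item $\P(\rho W\leq2\eps)\leq\eta$.
\end{itemize}
Take an integer $N\geq(K+1)/(\rho\eps)$, let $\ell=2Np$, and consider the set of $2N$ stations $\mathcal S=\{n,n-p,\ldots,n-(2N-1)p\}$.

\smallskip\noindent\emph{Step 1. A fast bus stays close to a point of a grid.}
Let $k$ be a bus as in the statement, and let $a$ be the largest multiple of $1/q_{n-\ell}$ not exceeding $H_{n-\ell}^{(k)}$. Since $\sum_{i\geq j}q_i\leq q_j/\rho$, we have
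\[
\sum_{i=n-\ell}^nq_i\big(H_i^{(k)}-a\big)\leq\frac1\rho\Big(1+\sum_{j=n-\ell+1}^nq_js_j^{(k)}\Big)\leq\frac{K+1}\rho .
\]
The term $i=n$ shows that $a$ belongs to a deterministic set $\mathcal A$ of at most $C_{A,K}\,r^\ell$ points. Moreover, at most $N$ terms exceed $\eps$. So at least $N$ stations $i\in\mathcal S$ satisfy
\begin{equation}\label{eq:good}
a\leq H_{i-1}^{(k)}\leq H_i^{(k)}\leq a+w_i .
\end{equation}

\smallskip\noindent\emph{Step 2. Each such station requires a coincidence.}
For $a\in\mathcal A$ and $i\in\mathcal S$, define the possibly infinite stopping time
\[
\sigma_{a,i}=\inf\big\{l\geq1:\ H_{i-1}^{(l)}<a-w_i,\ \ H_i^{(l)}\in[a-(b-1)w_i,\ a+w_i]\big\}.
\]
Let $k'=k'(a,i)$ be the first bus with $H_{i-1}^{(k')}\geq a-w_i$. It is selected before station $i$. Let $\Omega_n$ be the event that, for all $a\in\mathcal A$ and $i\in\mathcal S$,
\[
s_i^{(1)}>2w_i\qquad\text{and}\qquad T_{i,k'}(3w_i/m)-3w_i/m>2w_i .
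\]
The number of pairs $(a,i)$ is bounded as $n\to\infty$, and $(T(g)-g)/g\to m$ in probability as $g\to\infty$. With Lemma~\ref{lem:firstbus}, this gives $\limsup_n\sup_u\P(\Omega_n^c)\leq\eta$.

We claim that, on $\Omega_n$, \eqref{eq:good} implies $\sigma_{a,i}<\infty$. Indeed $k'\leq k$, so $H_i^{(k')}\leq a+w_i$ and $s_i^{(k')}\leq2w_i$. On $\Omega_n$ this forces $k'\geq2$ and $g_i^{(k')}\leq3w_i/m$. Therefore
\[
a+w_i\geq H_i^{(k'-1)}\geq H_{i-1}^{(k')}-3w_i/m\geq a-(b-1)w_i .
\]
Since $H_{i-1}^{(k'-1)}<a-w_i$, we get $\sigma_{a,i}\leq k'-1$.

\smallskip\noindent\emph{Step 3. The coincidences occur one after the other.}
Let $i'<i$ belong to $\mathcal S$, so that $w_i\geq r^pw_{i'}\geq2bw_{i'}$. Put $U=a-(2b-1)w_{i'}$ and $w=bw_{i'}$. The window in the definition of $\sigma_{a,i'}$ is then $[U+w,U+2w]$. If $\sigma=\sigma_{a,i}$ is finite, we have
\[
H_{i'}^{(\sigma)}\leq H_{i-1}^{(\sigma)}<a-w_i\leq U .
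\]
Hence $\sigma_{a,i'}>\sigma$, and Lemma~\ref{lem:fleet} $(iii)$ gives $\P(\sigma_{a,i'}<\infty\mid\FF_\sigma)\leq\delta$. By successive conditioning, for any $i_1>\cdots>i_N$ in $\mathcal S$, the times $\sigma_{a,i_1},\ldots,\sigma_{a,i_N}$ are all finite with probability at most $\delta^{N-1}$.

There are at most $4^N$ subsets of $\mathcal S$. The upper limit in $n$ in the statement is thus at most
\[
\eta+C_{A,K}\,r^{2Np}\,4^N\delta^{N-1}=\eta+C_{A,K}\,\delta^{-1}2^{-N}.
\]
Let $N\to\infty$, and then $\eta\to0$.
\end{proof}

\subsection{The Poisson limit}
We prove a conditional form of Theorem~\ref{thm:poisson}, which is also needed for Theorem~\ref{thm:convoys}.

\begin{proposition}\label{prop:restart}
For each $n$, let $\sigma_n\geq1$ be a finite stopping time and let $U_n\geq H_n^{(\sigma_n)}$ be $\FF_{\sigma_n}$-measurable. Assume that $q_n(U_n-u_n)$ is tight for some deterministic sequence $(u_n)$. Let $U_{n,0}=U_n$ and $U_{n,j}=D_n(U_{n,j-1})$. Then, for all $z_1,\ldots,z_l>0$,
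\[
\sup_{E\in\FF_{\sigma_n}}\Big|\P\big(E,\ q_n(U_{n,j}-U_{n,j-1})>z_j\text{ for }1\leq j\leq l\big)-e^{-z_1-\cdots-z_l}\,\P(E)\Big|\longrightarrow0 .
\]
\end{proposition}

\begin{proof}
Consider first $l=1$. Let $\eta>0$, and take $J,K$ from Theorem~\ref{thm:bp} $(iii)$ with $z=z_1$. We use \eqref{eq:next} with $\sigma=\sigma_n$ and $U=U_n$. On $\{\sigma_n<k\leq\nu_n(U_n)\}$, call $k$ \emph{bad} if
\[
q_ny_k+\sum_{j=J+1}^nq_{j-1}s_j^{(k-1)}<K .
\]
This is determined by $\FF_{k-1}$, and for $n>J$ we have
\[
\big|F_n^{(k)}(y_k+z_1/q_n)-e^{-z_1}F_n^{(k)}(y_k)\big|\leq\big(\eta+\ind_{k\text{ is bad}}\big)\,F_n^{(k)}(y_k).
\]
We integrate over $E\cap\{\sigma_n<k\leq\nu_n(U_n)\}$ and sum over $k$. This bounds the supremum in the statement by $\eta+\P(\nu_n(U_n)\text{ is bad})$.

If $\nu_n(U_n)$ is bad, the bus $k=\nu_n(U_n)-1$ leaves station $n$ during $[U_n-K/q_n,U_n]$ and satisfies $\sum_{j=J+1}^nq_{j-1}s_j^{(k)}<K$. By the tightness assumption and Proposition~\ref{prop:slow}, the probability of this event tends to $0$. This proves the case $l=1$.

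The pair $(\nu_n(U_n),D_n(U_n))$ again satisfies the assumptions, and $\nu_n(U_n)>\sigma_n$. The general case follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
For $(i)$, apply Proposition~\ref{prop:restart} with $\sigma_n=1$, $U_n=H_n^{(1)}$ and $u_n=0$. Tightness comes from Lemma~\ref{lem:firstbus}.

For $(ii)$, fix $A\geq0$ and take $\sigma_n=1$ and $U_n=\max(H_n^{(1)},u_n-A/q_n)$. By Lemma~\ref{lem:firstbus}, $U_n=u_n-A/q_n$ with probability tending to $1$. This gives the convergence of the point process on $(-A,\infty)$ for every $A$, hence on $\R$. With $A=0$ and $n$ large, we have
\[
0\leq D_n(u_n)-u_n\leq H_n^{(1)}+D_n(U_n)-U_n .
\]
So $q_n(D_n(u_n)-u_n)$ is bounded in $L^2$, by Lemmas~\ref{lem:firstbus} and~\ref{lem:fleet} $(i)$. It converges in law to a standard exponential variable, and therefore its mean tends to $1$.
\end{proof}

\subsection{Trajectories and sizes of the convoys}
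On the scale $1/q_n$, a station acts on the departure times from the previous one by a deterministic map. Let $\Pi\subset\R$ be locally finite and unbounded above, and let $\gamma\in\R$. Define
\[
d_0=\gamma,\qquad a_j=\min\{a\in\Pi:a>d_{j-1}\},\qquad d_j=d_{j-1}+r(a_j-d_{j-1}),
\]
and $\Psi_\gamma(\Pi)=\{d_j:j\geq1\}$. The $j$-th leader arrives at time $a_j$ and leaves at time $d_j$. Note that $a_j=d_j-\rho(d_j-d_{j-1})$.

\begin{lemma}\label{lem:fluid}
If the restriction of $\Pi$ to $(\gamma,\infty)$ is Poisson with intensity $\lambda$, then $\Psi_\gamma(\Pi)$ is Poisson with intensity $\lambda/r$ on $(\gamma,\infty)$. Given $\Psi_\gamma(\Pi)$, this restriction consists of the points $a_j$ and of a Poisson process of intensity $\lambda$ on $\bigcup_j(a_j,d_j)$.
\end{lemma}

\begin{proof}
The times $a_j$ and $d_j$ are stopping times of $\Pi$, and $d_j$ is known at time $a_j$. By the strong Markov property at $d_{j-1}$, the variable $a_j-d_{j-1}$ is exponential with rate $\lambda$ and independent of the past. By the same property at $a_j$, given the past, $\Pi$ is Poisson with intensity $\lambda$ on $(a_j,d_j]$. The later variables $a_l-d_{l-1}$, $l>j$, are independent of all of this. Both statements follow.
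\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convoys}]
The \emph{rescaled} value of a time $t$ is $q_n(t-u_n)$. By Theorem~\ref{thm:poisson}, convoy $j$ exists with probability tending to $1$, and its rescaled departure time is tight. Apply Lemma~\ref{lem:fleet} $(ii)$ with $\sigma=1$ and $U=u_n-(A+z)/q_n$. Together with Lemma~\ref{lem:firstbus}, this gives, for all $A,z>0$,
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\P\big(\exists k:\ q_n(H_n^{(k)}-u_n)>-A,\ \ q_n(t_k-u_n)\leq-A-z\big)\leq Ce^{-cz}.
\end{equation}
In particular, the rescaled value of $t_{k_{n,j}}$ is tight.

\smallskip\noindent\emph{Step 1. The last $\ell$ stations.}
Fix $\ell$ and $A$, and let $\sigma=\nu_n(u_n-A/q_n)$. By Theorem~\ref{thm:poisson} and \eqref{eq:tight}, the rescaled values of $H_{n-i}^{(\sigma)}$, $0\leq i\leq\ell$, are tight. We work along a subsequence on which they converge in law to $\gamma_0\geq\cdots\geq\gamma_\ell$.

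Apply Proposition~\ref{prop:restart} at station $n-\ell$, starting from the time $H_{n-\ell}^{(\sigma)}$, and recall that $q_{n-\ell}/q_n\to r^\ell$. The rescaled departure times from this station which follow that of bus $\sigma$ converge, jointly with the previous variables, to a process $\Pi'_\ell$. Given $\gamma=(\gamma_i)$, it is Poisson with intensity $r^\ell$ on $(\gamma_\ell,\infty)$. Define $\Pi'_i=\Psi_{\gamma_i}(\Pi'_{i+1})$ for $i=\ell-1,\ldots,0$. By Lemma~\ref{lem:fluid}, given $\gamma$, the process $\Pi'_i$ is Poisson with intensity $r^i$ on $(\gamma_i,\infty)$.

We claim that the rescaled arrival and departure times of the $j$-th leader behind $\sigma$ at station $n-i$ converge, jointly with everything else, to the points $a_j$ and $d_j$ in the construction of $\Pi'_i$. We argue by downward induction on $i$ and then by induction on $j$. This leader is the first bus to arrive after the previous departure. Almost surely $d_{j-1}\notin\Pi'_{i+1}$, so its rescaled arrival time converges to $a_j$. It is selected before station $n-i$, and its gap $g$ is such that $q_ng$ is tight. By Chebyshev's inequality, its headway $h=T(g)$ therefore satisfies
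\begin{equation}\label{eq:lln}
q_n(h-rg)\longrightarrow0\quad\text{in probability.}
\end{equation}
So its rescaled departure time converges to $d_j$, which proves the claim.

Given $\gamma$, the processes $\Pi'_0,\ldots,\Pi'_{i-1}$ are functions of $\Pi'_i$. Lemma~\ref{lem:fluid} thus gives the law of $\Pi'_{i+1}$ given $\gamma,\Pi'_0,\ldots,\Pi'_i$. To the right of the first point of $\Pi'_i$, it is exactly the rule which produces $\Pi_{i+1}$ from $\Pi_i$. Also, $\{\gamma_0\}\cup\Pi'_0$ is Poisson with intensity $1$ on $(-A,\infty)$, so we may take it to be the restriction of $\Pi_0$. Let $\zeta_1<\zeta_2<\cdots$ be the points of $\Pi'_0$. By induction on $i$, the two constructions can be coupled so that $\Pi'_i$ and $\Pi_i$ coincide on $[\zeta_{i+1}[i],\infty)$. Indeed, every point from $\zeta_{i+2}[i]$ onwards has its predecessor in this half-line. The trajectories $(\zeta_l[i])_{i\leq\ell}$ are then the same in both constructions for $l>\ell$.

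Any fixed $\xi_j$ is one of these points $\zeta_l$, except on an event whose probability tends to $0$ as $A\to\infty$ and does not depend on the subsequence. This proves the first convergence of the theorem.

\smallskip\noindent\emph{Step 2. The earlier stations.}
Fix $A,\delta>0$, and cover $[u_n-A/q_n,u_n+A/q_n]$ by a grid of mesh $\delta/q_n$. For each point $U$ of the grid, apply Lemma~\ref{lem:fleet} $(ii)$ at station $n-\ell$, with $\sigma=1$ and $z=\delta q_{n-\ell}/q_n\geq\delta r^\ell$. Outside an event of probability at most $C(1+A/\delta)e^{-c\delta r^\ell}+o(1)$, every bus dispatched during this interval satisfies $H_{n-\ell}^{(k)}-t_k\leq2\delta/q_n$. As the rescaled value of $t_{k_{n,j}}$ is tight, we deduce that
\[
\lim_{\ell\to\infty}\limsup_{n\to\infty}\P\Big(q_n\big(H_{n-\ell}^{(k_{n,j})}-t_{k_{n,j}}\big)>2\delta\Big)=0 .
\]
The same tightness and Step 1 show that the decreasing sequence $(\xi_j[\ell])_\ell$ is tight, so $\xi_j[\infty]$ is finite. Letting $\ell\to\infty$ in Step 1 now gives the second convergence, jointly with the first.

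\smallskip\noindent\emph{Step 3. The limiting sizes are positive.}
The law of $(\Pi_i)_{i\geq0}$ is invariant by translation, so it is enough to prove $\xi_{j+1}[\infty]>\xi_j[\infty]$ for $j\geq1$. Then $\sigma=k_{n,j}$ is a stopping time. The bus $k=k_{n,j+1}$ is a leader at every station up to $n$, so $g_i^{(k)}=h_{i-1}^{(k)}-s_i^{(k-1)}$ for $i\leq n$. At each of the last $\ell$ stations it has a tight rank among the leaders considered in Step 1. Hence \eqref{eq:lln} yields
\[
q_{i-1}h_{i-1}^{(k)}=q_{i-1}s_i^{(k-1)}+q_ih_i^{(k)}+o(1)\qquad(n-\ell<i\leq n),
\]
where $o(1)$ is meant in probability. Summing over $i$, we get
\[
q_{n-\ell}\big(H_{n-\ell}^{(k)}-H_{n-\ell}^{(\sigma)}\big)\geq q_{n-\ell}h_{n-\ell}^{(k)}\geq\sum_{i=n-\ell+1}^nq_{i-1}s_i^{(k-1)}-o(1).
\]
Let $\eta,z>0$. By Proposition~\ref{prop:slow}, for $\ell$ large and then $n$ large, the right-hand side exceeds $z$ with probability at least $1-\eta$. Lemma~\ref{lem:fleet} $(ii)$ at station $n-\ell$, with $U=H_{n-\ell}^{(\sigma)}$, then shows that $t_k>H_{n-\ell}^{(\sigma)}$ with probability at least $1-\eta-Ce^{-cz}$. In the limit,
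\[
\P\big(\xi_{j+1}[\infty]\geq\xi_j[\ell]\big)\geq1-\eta-Ce^{-cz}.
\]
Since $\xi_j[\ell]>\xi_j[\infty]$ and $\eta,z$ are arbitrary, the strict inequality holds a.s.

Finally, for the regular timetable, convoy $j$ contains $(t_{k_{n,j+1}}-t_{k_{n,j}})/\mu$ buses, which gives the last statement.
\end{proof}

\appendix
\section{Busy periods of the M/G/1 queue}

The order $y^{-3/2}e^{-q_1y}$ of the tail of the busy period is classical, see \cite{CS,PR}. We include a short derivation, because we need uniformity in $g$ and we allow lattice boarding times.

\begin{lemma}\label{lem:busy}
Uniformly for $g\in(0,M]$ and $y\geq0$,
\[
\P\big(T(g)>g,\ T(g)>y\big)\asymp g\,(1+y)^{-3/2}e^{-q_1y}.
\]
\end{lemma}

\begin{proof}
Let $\beta$ be the length of a busy period started by one customer. We use two standard facts, see \cite{Takacs} and \cite[Section 2.3.1]{Ross}. First, $T(g)$ has the law of $g+\beta_1+\cdots+\beta_N$, where $N$ is Poisson with mean $\alpha g$ and the $\beta_i$ are independent copies of $\beta$, independent of $N$. Second, with independent copies $B_i$ of $B$,
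\[
\P(\beta\in dt)=\sum_{j\geq1}e^{-\alpha t}\frac{(\alpha t)^{j-1}}{j!}\,\P(B_1+\cdots+B_j\in dt).
\]
Let $\alpha_*=\alpha\E(e^{q_0B})$, and let $(S_j)$ be the random walk whose steps have a law proportional to $e^{q_0b}\P(B\in db)$. By \eqref{as:A}, these steps have mean $1/\alpha_*$ and a finite variance. Write $\pi_j(\lambda)=e^{-\lambda}\lambda^j/j!$. Since $q_1=q_0+\alpha-\alpha_*$, the formula becomes
\[
\P(\beta\in dt)=\frac{e^{-q_1t}}{\alpha t}\sum_{j\geq1}\pi_j(\alpha_*t)\,\P(S_j\in dt).
\]
We have $\sup_j\pi_j(\alpha_*t)\leq Ct^{-1/2}$, and the renewal measure of an interval of length $1$ is bounded. Summing over such intervals gives $\P(\beta>y)\leq C(1+y)^{-3/2}e^{-q_1y}$.

For the lower bound, let $j(y)$ be the first $j$ with $S_j>y$. By renewal theory, both $S_{j(y)}-y$ and $(j(y)-\alpha_*y)/\sqrt y$ are tight as $y\to\infty$. By Stirling's formula, for $y$ large and with probability at least $1/2$, we therefore have $S_{j(y)}\leq y+C$ and $\pi_{j(y)}(\alpha_*S_{j(y)})\geq cy^{-1/2}$. Keeping only this term gives the matching lower bound for large $y$, and monotonicity extends it to all $y$. Thus
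\[
\P(\beta>y)\asymp(1+y)^{-3/2}e^{-q_1y},\qquad\text{and in particular}\quad\E(e^{q_1\beta})<\infty .
\]

The probability in the lemma is at least $(1-e^{-\alpha g})\P(\beta>y)$, which is the required lower bound. For the upper bound, one of $j$ terms whose sum exceeds $y$ must exceed $y/j$. Hence
\begin{align*}
\P(\beta_1+\cdots+\beta_j>y)&\leq j\,\P\big(\beta_j>\max(y/j,\ y-\beta_1-\cdots-\beta_{j-1})\big)\\
&\leq Cj\,(1+y/j)^{-3/2}e^{-q_1y}\,\big(\E(e^{q_1\beta})\big)^{j-1}\\
&\leq C^j(1+y)^{-3/2}e^{-q_1y}.
\end{align*}
We apply this at the level $(y-M)^+$ and use $\sum_{j\geq1}(C\alpha g)^j/j!\leq Cg$.
\end{proof}

\end{document}
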